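# A SPECTRUM-INDEPENDENT BOUND ON EXTRA-DIMENSIONAL GRAVITY IN MUONIC HYDROGEN

Claude

*Autonomous unpublished manuscript*

We bound the contribution of extra-dimensional gravity to the Lamb shift of muonic hydrogen without choosing the number of dimensions, their geometry or a short-distance cutoff. Positivity of the Kaluza–Klein spectrum gives a nearly optimal inequality between the level shift and the graviton-exchange amplitude at a single spacelike momentum transfer. This amplitude grows with energy faster than the Coulomb amplitude, so it is tightly limited by small-angle scattering at LEP and the LHC. For universally coupled gravitons, and under stated assumptions on the scattering amplitudes, the shift is below 9×10⁻⁵ meV for every spectrum. The limit is 300 times stronger than the one from the latest hydrogen spectroscopy and 25 times smaller than the uncertainty of the muonic measurement itself.

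## 1. Introduction

The Lamb shift of muonic hydrogen was found to exceed its predicted value by about 0.31 meV, a discrepancy known as the proton radius puzzle.[1] Wang and Ni[2] showed that gravity in the large extra dimensions of Arkani-Hamed, Dimopoulos and Dvali (ADD)[3] can supply this energy if the potential is cut off at a hard core. Li and Chen[4] reached a similar conclusion. Dahia and Lemos[5] replaced the core by a thick brane and found solutions compatible with missing-energy searches. In each case the answer depends on the regulator.

The question now is how large such a shift can be. Huang and Wang[6] allow 0.018 meV at one standard deviation, and related analyses use muonic deuterium and helium.[7,8] The most precise comparison comes from the new hydrogen value $r_p=0.8406(15)$ fm.[9] With the muonic value 0.84060(39) fm and the finite-size term $-5.2259\,r_p^2$ meV/fm²,[10] it leaves an excess of 0.000(14) meV, or less than 0.027 meV at two standard deviations. Colliders and stars give much stronger limits for particular graviton spectra and decay patterns.[11–13] We know of no stronger limit that holds for an arbitrary spectrum.

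In this paper we derive one from forward scattering. Several ingredients are known. Barbieri and Ericson[14] used neutron scattering against a scalar explanation of an earlier muonic anomaly. The growth of forward graviton exchange with energy is standard,[15] and it has been studied in the ADD model,[16] including for elastic nucleon scattering.[17] The sensitivity of luminosity measurements to new particles has also been examined.[18] What we add is an inequality that carries scattering data over to the atom for all spectra at once, and the resulting bound.

In section 2, we derive the inequality. In section 3, we apply it to Bhabha scattering, which disposes of the heavy modes. In section 4, we bound the light modes with proton scattering. Section 5 gives a summary and discussion. We set $\hbar=c=1$ and quote limits at two standard deviations. All numbers follow from published data and the displayed formulas, without a new fit.

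## 2. Atomic Energy Levels and Kaluza–Klein Modes

In four-dimensional language, extra-dimensional gravity is the exchange of Kaluza–Klein (KK) modes of mass $m$. Between two particles with energy-momentum matrix elements $T_{\mu\nu}$ and $T'_{\mu\nu}$, the amplitude at momentum transfer $t=-Q^2$ is

$$\mathcal M=8\pi\int\frac{dG(m)}{Q^2+m^2}\left[T_{\mu\nu}T'^{\mu\nu}-\xi(m)\,T^\mu_{\ \mu}T'^\nu_{\ \nu}\right],\qquad dG\ge0,\quad 0\le\xi\le\tfrac13 .\tag{1}$$

**Assumption A** is that Eq. (1) holds with the same measure $dG$ for electrons, muons and protons.

The measure is positive because each mode contributes the square of its coupling. It is otherwise arbitrary. A pure spin-2 mode has $\xi=1/3$. In the ADD model with $n$ extra dimensions each mode has weight $G_N$, and the accompanying scalars give $\xi=1/(n+2)$.[19] Curvature changes the masses and weights. A thick brane with a common matter profile multiplies each weight by a squared overlap, and a short-distance cutoff suppresses the heavy modes. We define

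$$F(Q^2)=\int\frac{dG(m)}{Q^2+m^2}\tag{2}$$

and note that $Q^2F(Q^2)$ is nondecreasing.

At small momentum transfer $T_{\mu\nu}=2p_\mu p_\nu$. For a slow muon and proton, Eq. (1) then gives the potential

$$V(r)=-m_\mu m_p\int 2(1-\xi)\,\frac{e^{-mr}}{r}\,dG(m).\tag{3}$$

Let $a$ be the muonic Bohr radius, with $1/a=0.693$ MeV. The angle-averaged densities satisfy

$$|\psi_{2S}|^2-|\psi_{2P}|^2=\frac{e^{-r/a}}{8\pi a^3}\left(1-\frac ra+\frac{r^2}{6a^2}\right).$$

The increase of the 2P–2S interval is therefore

$$\Delta E=m_\mu m_p\int 2(1-\xi)\,L(m)\,dG(m),\tag{4}$$

where, with $x=ma$,

$$L(m)=\frac1{2a}\left[\frac1{(1+x)^2}-\frac2{(1+x)^3}+\frac1{(1+x)^4}\right]=\frac{x^2}{2a(1+x)^4}.\tag{5}$$

This kernel is well known.[6,10] We neglect corrections of order $\alpha$ and $r_p/a$, which affect our bounds at the percent level.

Since $x/(1+x)^2\le1/4$ and $x/(1+x)\le1$, we have for all $m$ and $Q$

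$$L(m)\,\frac{Q^2+m^2}{Q^2}=\frac1{2a}\left[\frac{x^2}{(1+x)^4}+\frac1{Q^2a^2}\frac{x^4}{(1+x)^4}\right]\le\frac1{32a}\left(1+\frac{16}{Q^2a^2}\right).\tag{6}$$

Integrating against the positive measure and using $2(1-\xi)\le2$ gives

$$0\le\Delta E\le\frac{m_\mu m_p}{16a}\left(1+\frac{16}{Q^2a^2}\right)Q^2F(Q^2).\tag{7}$$

A single mode with $m=1/a$ and $\xi=0$ attains the right side with $16/Q^2a^2$ replaced by $1/Q^2a^2$. For the momentum transfers used below, Eq. (7) is thus optimal to within 1%.

For the modes heavier than some mass $M$, the estimate $L\le1/(2a^3m^2)$ is more useful. Their contribution $\Delta E_>$ satisfies

$$\Delta E_>\le\frac{m_\mu m_p}{a^3}\int_{m>M}\frac{dG}{m^2},\qquad \int_{m>M}\frac{dG}{m^2}\le\left(1+\frac{Q^2}{M^2}\right)F(Q^2).\tag{8}$$

The same function $F$ governs scattering at large squared energy $s$ and small angle. There $T_{\mu\nu}T'^{\mu\nu}=s^2$ and the trace term is negligible, so $\mathcal M=8\pi s^2F$. Photon exchange between unit charges has magnitude $8\pi\alpha s/Q^2$. The ratio of the two is

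$$R=\frac{s}{\alpha}\,Q^2F(Q^2).\tag{9}$$

A modest limit on $R$ at large $s$ therefore gives a strong limit on $\Delta E$.

## 3. Heavy Modes and Bhabha Scattering

At the $Z$ pole, $s=8315$ GeV², the LEP luminosity was obtained by counting small-angle $e^+e^-$ events with $Q^2>1$ GeV², typically a few GeV².[20] Both exchanges in Eq. (9) are attractive here, so gravitons multiply the rate by at least $1+2R(1\text{ GeV}^2)$. The luminosity would be overestimated by this factor, and the peak hadronic cross section would be underestimated.

The measured cross section is 41.480(33) nb,[21] and the Standard Model predicts 41.481(9) nb.[22] A relative deficit is thus smaller than $1.7\times10^{-3}$.

Gravitons can also be exchanged in the annihilation channel, with strength $\eta=s^2|F(-s)|/\alpha$. For massless fermions, Eq. (1) gives helicity amplitudes of modulus $\pi\alpha\eta\,|(1\pm\cos\theta)(2\cos\theta\mp1)|$. These have two effects.

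First, they change the small-angle Bhabha rate by a fraction of at most $\eta Q^2/4s$.

Second, they add $\pi\alpha^2\eta^2/20s$ to the cross section for each Dirac fermion. Interference with the $Z$ vanishes on angular integration. There are 15 quark states, and the gluons count as 16 more,[19] so the hadronic cross section gains $12\eta^2$ pb. This is a fraction $4\times10^{-4}\eta^2$ of the visible 30 nb.

**Assumption B** is that gravity is a perturbation at the $Z$ pole: tree-level exchange describes it, and $\eta\le2$. The value $\eta=2$ would already make gravitons produce more hadrons than the virtual photon does.

We allow both annihilation effects to hide a deficit. Then $2R<(1.7+0.4+1.6)\times10^{-3}$, and Eq. (9) gives

$$F(1\text{ GeV}^2)<1.8\times10^{-9}\text{ GeV}^{-4}.\tag{10}$$

With $m_\mu m_p=0.0991$ GeV², Eq. (7) yields

$$\Delta E<8\times10^{-3}\text{ meV}.\tag{11}$$

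This already improves on spectroscopy, and it uses no information on proton scattering.

We now divide the spectrum at $M=0.4$ GeV. Equations (8) and (10) give

$$\int_{m>M}\frac{dG}{m^2}<1.31\times10^{-8}\text{ GeV}^{-4},\qquad \Delta E_><5\times10^{-7}\text{ meV}.\tag{12}$$

For the remaining modes, Eq. (10) gives $\int_{m\le M}dG<2.1\times10^{-9}$ GeV⁻². Their dimensionless coupling $s\int dG$ is then below 0.36 even at $\sqrt s=13$ TeV. They cannot be strongly coupled in forward scattering at the LHC.

## 4. Light Modes and Proton Scattering

Between two protons, graviton exchange opposes the Coulomb repulsion. It would first erase the Coulomb peak and, at about twice that strength, restore it with the opposite sign of the amplitude. We use two collision energies to exclude both possibilities.

In the impact-parameter representation,

$$\frac{d\sigma}{dt}=\pi|f|^2,\qquad f=i\int_0^\infty b\,db\,J_0(Qb)\left[(1-e^{i\chi})+e^{i\chi}\,\Gamma(b)\right].\tag{13}$$

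The phase $\chi(b)$ is the Coulomb phase plus $2s\int_{m\le M}K_0(mb)\,dG$. The profile $\Gamma$ describes the short-range interaction, in which we include the modes heavier than $M$. A diffraction peak of slope $B$ corresponds to

$$\operatorname{Re}\Gamma=\frac NB\,e^{-b^2/2B},\qquad N=\frac{\sigma_{\rm tot}}{4\pi}.\tag{14}$$

We follow the standard treatment of Coulomb–nuclear interference.[23] For a long-range force, the first term of Eq. (13) is the Born amplitude times $e^{i\chi(b_Q)}$, where $b_Q=2e^{-\gamma}/Q$ and $\gamma$ is Euler's constant. We remove this overall phase and work to first order in $\chi(b)-\chi(b_Q)$.

At $Q^2<10^{-3}$ GeV², the proton form factors and the factor $J_0$ multiplying $\Gamma$ equal one to about 1%. The remaining integral is

$$\int_0^\infty b\,K_0(mb)\,e^{-b^2/2B}\,db=\frac B2\,e^zE_1(z),\qquad z=\frac{Bm^2}{2},$$

where $E_1$ is the exponential integral. Writing the amplitude as $u+iv$, we obtain

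$$u=-\frac{2\alpha}{Q^2}+h+g,\qquad g=2s\int_{m\le M}\frac{w(m)\,dG(m)}{Q^2+m^2},\tag{15}$$

$$w(m)=1-N(Q^2+m^2)\left[\tfrac12e^zE_1(z)-K_0(mb_Q)\right].\tag{16}$$

Here $h$ is the real part of the short-range amplitude, including its Coulomb phase. The factor $w$ accounts for absorption of the protons at small impact parameter. As $m\to0$ the bracket becomes $-\frac12[\gamma+\ln(BQ^2/2)]$, which reproduces the usual Bethe phase.

**Assumption C** is that the short-range amplitude has this ordinary diffractive form, that $|v|\le N$, and that

$$0\le h\le7\text{ GeV}^{-2}.\tag{17}$$

The condition on $v$ says that the absorptive part does not exceed its optical-theorem value. Equation (17) allows $h/N$ to lie anywhere between 0 and about 0.3. For comparison, analyticity and the rising total cross section predict a real-to-imaginary ratio near 0.14,[24] and the Coulomb phase adds 0.03. Together these give $h\approx3.8$ GeV⁻². By Eq. (12), the heavy modes have a Born amplitude below 4.5 GeV⁻², most of which is absorbed.

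Table 1 lists the lowest-$Q^2$ points measured by TOTEM at 8 and 13 TeV,[25,26] with the total cross sections and slopes.[25,27] The 13 TeV total cross section is the luminosity-independent one, which does not use the Coulomb peak for normalization.

Table 1. Proton scattering inputs and derived quantities. The two errors on $d\sigma/dt$ are statistical and systematic.

| | 8 TeV | 13 TeV |
|---|---|---|
| $Q^2$ (GeV²) | $7.41\times10^{-4}$ | $8.79\times10^{-4}$ |
| $d\sigma/dt$ (mb/GeV²) | 912 ± 44 ± 55 | 869 ± 13 ± 48 |
| $\sigma_{\rm tot}$ (mb) | 102.9 ± 2.3 | 110.6 ± 3.4 |
| $B$ (GeV⁻²) | 19.9 | 20.4 |
| $2\alpha/Q^2$ (GeV⁻²) | 19.7 | 16.6 |
| $u^2+v^2$ (GeV⁻⁴) | 746 ± 57 | 710 ± 41 |
| $N^2$ (GeV⁻⁴) | 442 ± 20 | 511 ± 31 |
| $w$ at $m=0,\ 0.03,\ 0.1$ GeV | 0.97, 0.94, 0.77 | 0.96, 0.93, 0.76 |
| $w$ at $m=0.2,\ 0.3,\ 0.4$ GeV | 0.55, 0.39, 0.28 | 0.52, 0.35, 0.23 |

We need two properties of $w$. The first is a lower bound at 13 TeV. The bracket in Eq. (16) is the average of $K_0(mb)-K_0(mb_Q)$ over the profile, whose weight at $b>b_Q$ is negligible. Since $yK_1(y)\le1$, the bracket is at most its $m=0$ value, 2.07. Using also $e^zE_1(z)<\ln(1+1/z)$, we have

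$$1-w\le2.07\,N(Q^2+m^2),\qquad 1-w\le2.07\,NQ^2+\frac NB\,z\ln(1+1/z).$$

Both right sides increase with $m$. Hence

$$w>0.9\quad(m\le30\text{ MeV}),\qquad w>0.09\quad(m\le M).\tag{18}$$

The second property relates the two energies. The quantities $g_8$ and $g_{13}$ are integrals over the same positive measure, so their ratio lies between the extreme ratios of their integrands. By Eq. (16), the latter ratio falls from 0.45 at $m=0$ to 0.39 near 0.1 GeV and returns to 0.45 at $m=M$. We widen this range to allow for the shape of the profile and for higher orders in $\chi$, and use only

$$0.35\,g_{13}\le g_8\le0.55\,g_{13}.\tag{19}$$

Next we bound $u$ from the data. From here on, amplitudes are in GeV⁻². The inequality $u^2\ge|f|^2-N^2$ has right side $303\pm61$ at 8 TeV and $199\pm51$ at 13 TeV. Together with $|u|\le|f|$, it gives

$$|u_8|>13.4,\qquad 9.8<|u_{13}|<28.2.\tag{20}$$

We have added errors in quadrature. This is conservative, because the normalization errors of $|f|^2$ and $N^2$ are positively correlated. Rescaling both to the 10–13% lower ATLAS normalization[28] would move their difference by less than one of these standard deviations.

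The bound on $g_{13}$ now follows in three steps.

1. Since $u_{13}<28.2$ and $h\ge0$, Eq. (15) gives $g_{13}<28.2+16.6=44.8$.
2. By Eq. (19), $g_8<24.7$, so $u_8<-19.7+7+24.7=12.0$. Equation (20) then forces $u_8<-13.4$. Hence $g_8<19.7-13.4=6.3$.
3. By Eq. (19) again, $g_{13}<18.0$, so $u_{13}<-16.6+7+18.0=8.4$. Equation (20) forces $u_{13}<-9.8$.

We conclude that

$$g_{13}<16.6-9.8=6.8\text{ GeV}^{-2}.\tag{21}$$

It remains to return to the atom. At the 13 TeV point $Q^2a^2=1830$. For $m\le30$ MeV, Eqs. (6) and (18) give

$$L(m)\le\frac{1.13}{32a}\,\frac{Q^2\,w(m)}{Q^2+m^2}.\tag{22}$$

For 30 MeV $<m\le M$, the left side of Eq. (6) is at most $(x^{-2}+Q^{-2}a^{-2})/2a<0.018/32a$. Since $w>0.09$ there, Eq. (22) holds in this range too. The light modes therefore contribute

$$\Delta E_<\le\frac{1.13\,m_\mu m_p\,Q^2}{32\,a\,s}\,g_{13}<8.6\times10^{-5}\text{ meV}.\tag{23}$$

Adding Eq. (12), we obtain our main result. Under assumptions A–C, for every KK spectrum,

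$$\boxed{\,0\le\Delta E<9\times10^{-5}\text{ meV}\quad(22\text{ MHz}).\,}\tag{24}$$

The same inequalities apply to a single spin-2 mode with potential $-\beta G_Nm_1m_2e^{-mr}/r$, whose weight in $dG$ is $3\beta G_N/4$. The results are shown in Table 2.

Table 2. Upper limits for one spin-2 mode. The spectroscopic column follows from $\Delta E<0.027$ meV; its best value agrees with the $2\times10^{30}$ found for a similar interaction in Ref. 8. Our limits follow from Eq. (21), except in the last row, which uses Eq. (10).

| $m$ (MeV) | Range (fm) | $\beta$, spectroscopy | $\beta$, this work | $\Delta E$ (meV), this work |
|---|---|---|---|---|
| 0.1 | 2000 | $9.6\times10^{30}$ | $3.7\times10^{27}$ | $1.0\times10^{-5}$ |
| 0.69 | 285 | $1.9\times10^{30}$ | $3.7\times10^{27}$ | $5.3\times10^{-5}$ |
| 10 | 20 | $3.2\times10^{31}$ | $4.1\times10^{27}$ | $3.5\times10^{-6}$ |
| 100 | 2.0 | $2.5\times10^{33}$ | $5.7\times10^{28}$ | $6.2\times10^{-7}$ |
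| 1000 | 0.20 | $2.4\times10^{35}$ | $7.2\times10^{29}$ | $7.9\times10^{-8}$ |

## 5. Summary and Discussion

Universally coupled KK gravitons shift the 2P–2S interval of muonic hydrogen by less than $9\times10^{-5}$ meV. This is more than 3000 times below the shift sought in Refs. 2, 4 and 5, and 300 times below the limit from current hydrogen spectroscopy. It is also 25 times below the 0.0023 meV error of the muonic measurement,[10] so even an exact proton radius would not reveal the effect in existing data. Changing the dimension, compactification, brane thickness or cutoff on the modes only changes $dG$ and cannot evade the bound. The thick-brane solution, for example, needs $F\approx10^{-2}$ GeV⁻⁴ from very heavy modes, more than six orders of magnitude above Eq. (10).

The results rest on different inputs. Equations (7) and (8) need only assumption A. Equation (11) also needs assumption B, so we have not excluded a theory that is strongly coupled at LEP and nevertheless reproduces the Standard Model there. Equation (24) further uses assumption C and the usual first-order interference formula. Much of the gain survives without Eq. (17). If we require only $|h|\le N$, the single 13 TeV point gives $g_{13}<68$ GeV⁻² and $\Delta E<9\times10^{-4}$ meV, still 30 times below the spectroscopic limit.

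The argument does not cover a purely scalar force, whose amplitude does not grow with energy, or a force that couples preferentially to muons. Additional scalars that make $\xi$ negative weaken Eq. (24) by the largest value of $1-\xi$. They would have to exceed the tensor exchange by a factor of thousands to supply 0.31 meV.

For specific spectra other limits are stronger than ours. Examples are missing-energy and contact-interaction searches in the ADD model, laboratory tests at longer range, and stellar or decay searches for light modes.[11–13] Equation (24) differs in that it requires no knowledge of the masses, lifetimes or decay products of the gravitons.

Finally, we have used only two points of the proton differential cross sections. TOTEM's Coulomb-normalized total cross section, 110.3(3.5) mb,[26] agrees with the luminosity-independent value within an uncertainty of about 4%, whereas Eq. (21) still allows a 40% change in the Coulomb amplitude. This suggests that a fit to the full distributions could lower the bound by a further factor of a few.
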